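\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\bt}{\boxtimes}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[A short proof of the twisted Verlinde formula]
{A short proof of the twisted Verlinde formula for vertex operator algebras}
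\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the twisted Verlinde formula of Dong and Lin for a
strongly rational vertex operator algebra $V$ and an automorphism group $G$ of
prime order. The ordinary Verlinde formula for $V^G$ is applied to the three
twisted modules themselves, rather than to their irreducible summands. The
proof has no division into cases, and it needs neither the classification of
irreducible $V^G$-modules nor the determination of the $S$-matrix of $V^G$. The
same argument covers cyclic groups of any order.
\end{abstract}
\maketitle

\section{Introduction}

Verlinde \cite{V} predicted that the fusion rules of a rational conformal field
theory can be read off from the behaviour of its characters under
$\tau\mapsto-1/\tau$. Call a vertex operator algebra \emph{strongly rational}
if it is simple, rational, $C_2$-cofinite, self-dual and of CFT type. For such
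an algebra $V$, the transformation in question is described by Zhu's $S$-matrix
\cite{Z}, and Verlinde's prediction is a theorem of Huang \cite{H1}.

In the presence of a finite automorphism group $G$, both sides of the formula
have twisted versions: twisted modules have fusion rules \cite{DLXY}, and their
trace functions have an $S$-matrix \cite{DLM2}. A formula connecting the two
appears in conformal field theory, for $|G|=2$, in \cite{BFS}. Its counterpart
for $G$-crossed modular categories is due to Deshpande and Mukhopadhyay
\cite{DeM}. For vertex operator algebras, Dong and Lin
\cite[Theorem 5.1]{DLin} proved that
\begin{equation}\label{formula}
N_{M^1,M^2}^{M^3}=\sum_{W\in\M(1,\sigma)}
\frac{S_{M^1,W}\,S_{M^2,W}\,\overline{S_{M^3,W}}}{S_{V,W}}
\end{equation}
when $G=\langle\sigma\rangle$ has prime order. Here $M^i$ is an irreducible
$g_i$-twisted module, $g_1,g_2\in G$ are not both $1$, $g_3=g_1g_2$, and $W$
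runs over the $\sigma$-stable irreducible $V$-modules.

The proof in \cite{DLin} starts from the decomposition of twisted modules over
$U=V^G$ \cite{DY,MT}, the classification of irreducible $U$-modules \cite{DRX1}
and the computation of the $S$-matrix of $U$ \cite{DRX2}. It then distinguishes
four cases, according to which $M^i$ are $\sigma$-stable. Jiang and Sun
\cite{JS1} extended this method to all cyclic groups, by an analysis of
stabilizers and an induction on the number of prime factors of $|G|$; see also
\cite{JS2,Zu}. Gu and Jiang \cite{GJ} have obtained a formula, involving
$2$-cocycles, for every finite group. They lift untwisted modules to a Drinfeld
center, use the resulting action to decompose the fusion algebra into twisted
group algebras, and identify the scalars that arise with modular transformation
coefficients.

In this paper we prove \eqref{formula} from the ordinary Verlinde formula and
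the general theory needed to define its two sides (see Theorem \ref{main}). The
plan of descending to $U$ with the induction functor is that of \cite{DLin}.
The simplification comes from \emph{not decomposing} $M^1,M^2,M^3$. The
Verlinde formula for $U$ is additive in each module, so it applies to the $M^i$
as they stand, and for these reducible $U$-modules each ingredient has a form
that does not depend on stabilizers. Let $n=|G|$, let $\tS$ be the $S$-matrix
of $U$, extended additively in its first index, and let $W_\chi$ be the
$G$-eigenspaces of a $\sigma$-stable module $W$. We show that
\begin{gather*}
\dim\Hom_U(M^1\bt_U M^2,M^3)=n^2N_{M^1,M^2}^{M^3},\\
\tS_{M^i,W_\chi}=\overline{\chi(g_i)}\,S_{M^i,W},\qquad
\tS_{U,W_\chi}=\tfrac1n S_{V,W},
\end{gather*}
and that only the $W_\chi$ contribute to the Verlinde sum. Formula
\eqref{formula} follows by substitution. No result of
\cite{DLin,DY,MT,DRX1,DRX2} is invoked: the one fact that we need about
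restriction to $U$ is proved directly, by Dade's argument for strongly graded
rings \cite{Da}. Allowing $n$ to be composite costs only a few lines, so we
work with any cyclic group and also obtain the main theorem of \cite{JS1}.

Section 2 fixes notation for twisted modules. Sections 3 and 4 define the two
sides of \eqref{formula} and state the results that we quote. The proof is in
Section 5.

\section{Basics}

We first set up the notation. In the whole paper, $V$ is a strongly rational
vertex operator algebra of central charge $c$, and
$G=\langle\sigma\rangle\le\Aut(V)$ is a cyclic group of finite order $n$, with
character group $\widehat G$. We put $U=V^G$ and write
\[
V=\bigoplus_{\chi\in\widehat G}V_\chi,\qquad
V_\chi=\{v\in V\mid hv=\chi(h)v\text{ for all }h\in G\}.
\]
Part (1) of the next theorem is \cite[Proposition 11.9]{DL} applied to the
simple algebra $V$, and part (2) is due to Miyamoto and Carnahan
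\cite{M,CM}.

\begin{theorem}\label{fixed}
{\rm(1)} $Y(u,z)v\ne0$ for all nonzero $u,v\in V$.\\
{\rm(2)} The vertex operator algebra $U$ is strongly rational.
\end{theorem}

Modules and twisted modules are always ordinary ones \cite{DLM1}. We use the
sign convention of \cite{DLM2}: on a $g$-twisted module $M$, the modes of
$Y_M(v,z)=\sum_m v_mz^{-m-1}$ satisfy $(gv)_m=e^{-2\pi im}v_m$. For $g\in G$,
let $\M(g)$ be a set of representatives of the irreducible $g$-twisted
$V$-modules. Let $\Irr(U)$ be a set of representatives of the irreducible
$U$-modules. These sets are finite \cite{DLM1,DLM2}.

If $M$ is $g$-twisted and $h\in G$, the operators $Y_M(hv,z)$ make the space
$M$ into another $g$-twisted module $M\circ h$, which has the same underlying
$U$-module. This is an action of $G$. We write $G_M$ for the stabilizer of the
isomorphism class of $M$, and put
\[
\M(1,h)=\{W\in\M(1)\mid h\in G_W\}.
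\]
For homogeneous $v$ the mode $v_m$ has weight $\wt v-m-1$, so
$e^{2\pi iL(0)}v_me^{-2\pi iL(0)}=(gv)_m$. Hence
\begin{equation}\label{stable}
M\circ g\cong M\qquad\text{for every $g$-twisted module }M.
\end{equation}

For $W\in\M(1)$ and $h\in G_W$ there is an isomorphism
$\phi_W(h)\colon W\to W\circ h$, unique up to a scalar by Schur's lemma. It
satisfies
\[
\phi_W(h)Y_W(v,z)\phi_W(h)^{-1}=Y_W(hv,z).
\]
As in \cite{DLin}, the scalars are chosen so that $\phi_W$ is a linear
representation of $G_W$. To do so, rescale the operator attached to a generator
of $G_W$ so that its $|G_W|$-th power is the identity, and take its powers.
Everything below holds for any such choice. For $W\in\M(1,\sigma)$ and
$\chi\in\widehat G$, we denote by $W_\chi$ the $U$-submodule of $W$ on which
$\phi_W$ acts by $\chi$.

\section{Fusion products of twisted modules}

This section defines the left side of \eqref{formula}. By Theorem \ref{fixed}
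and \cite{H2}, the $U$-modules form a modular tensor category $\mathcal C_U$.
In particular, $\mathcal C_U$ is semisimple and its unit object $U$ is simple.
We write $\bt$ for its tensor product, suppress the associativity and unit
constraints, and denote composition by juxtaposition.

The vertex operator $Y$ induces a morphism $\mu\colon V\bt V\to V$. With the
inclusion $\iota\colon U\to V$ as unit, it makes $V$ a commutative associative
algebra in $\mathcal C_U$ \cite{HKL,KO}, on which $G$ acts by algebra
automorphisms. Let $\Rep(V)$ be the category of modules over this algebra. An
object is a $U$-module $M$ with a morphism $\mu_M\colon V\bt M\to M$ such that
\begin{equation}\label{axioms}
\mu_M(\id_V\bt\mu_M)=\mu_M(\mu\bt\id_M),\qquad \mu_M(\iota\bt\id_M)=\id_M.
\end{equation}
The morphism space $\Hom_V(M,N)$ consists of the $f\in\Hom_U(M,N)$ with
$f\mu_M=\mu_N(\id_V\bt f)$. The product $M\bt_VN$ is the coequalizer of the two
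actions $V\bt M\bt N\to M\bt N$, one given by $\mu_M$ and the other by the
braiding and $\mu_N$. Either of them induces its module structure.

For the following facts see \cite[Section 3]{DLXY}, \cite{CKM} and
\cite[Theorems 1.5 and 1.6]{KO}.

\begin{theorem}\label{rep}
{\rm(1)} $(\Rep(V),\bt_V)$ is a fusion category. Each $M\in\M(g)$, $g\in G$, is
a simple object, with $\mu_M$ induced by $Y_M$. The morphisms between twisted
modules are the linear maps that commute with the vertex operators.\\
{\rm(2)} The functor $\F\colon\mathcal C_U\to\Rep(V)$,
$\F(A)=(V\bt A,\mu\bt\id_A)$, satisfies $\F(A\bt B)\cong\F(A)\bt_V\F(B)$.\\
{\rm(3)} For $A\in\mathcal C_U$ and $N\in\Rep(V)$, the map
$f\mapsto f(\iota\bt\id_A)$ is an isomorphism
$\Hom_V(\F(A),N)\to\Hom_U(A,N)$.
\end{theorem}

For irreducible twisted modules $M^1,M^2,M^3$, the \emph{fusion rule} is the
multiplicity
\[
N_{M^1,M^2}^{M^3}=\dim\Hom_V(M^1\bt_VM^2,M^3).
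\]
In this language, $M\circ h$ is $M$ with the action $\mu_M(h\bt\id_M)$, and
this makes sense for any object of $\Rep(V)$. Replacing $M,N$ by
$M\circ h,N\circ h$ composes both actions on $M\bt N$ with the automorphism
$h\bt\id_M\bt\id_N$, so it does not change their coequalizer in $\mathcal C_U$.
Thus $(M\circ h)\bt_V(N\circ h)\cong(M\bt_VN)\circ h$, and
\begin{equation}\label{equivariant}
N_{M^1\circ h,\,M^2\circ h}^{M^3\circ h}=N_{M^1,M^2}^{M^3}\qquad(h\in G).
\end{equation}

\section{Modular transformations of trace functions}

We turn to the right side of \eqref{formula}. Let $o(v)$ be the
weight-preserving mode of $v$, and let $q=e^{2\pi i\tau}$ with $\tau$ in the
upper half-plane. For a module or twisted module $M$, and for $W\in\M(1,h)$,
put
\[
Z_M(v,\tau)=\tr_M o(v)q^{L(0)-c/24},\qquad
Z_W(v,(1,h),\tau)=\tr_W o(v)\phi_W(h)q^{L(0)-c/24}.
\]
In transformation formulas, $v$ is an eigenvector of Zhu's operator $L[0]$,
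with eigenvalue $\wt[v]$. The algebra $V$ is $g$-rational for all $g\in G$
\cite{ADJR}, so the modular invariance theorem of \cite{DLM2} applies. The
following case of it defines the entries of the orbifold $S$-matrix that occur
in \eqref{formula}.

\begin{theorem}\label{modular}
For $g\in G$ and $M\in\M(g)$ there are unique constants $S_{M,W}$ such that
\begin{equation}\label{SV}
Z_M(v,-1/\tau)=\tau^{\wt[v]}\sum_{W\in\M(1,g)}S_{M,W}\,Z_W(v,(1,g^{-1}),\tau)
\qquad(v\in V).
\end{equation}
\end{theorem}

For $U$ we need only the untwisted theory. Part (1) below is from \cite{Z}. In
part (2), unitarity is from \cite{DLN}, and the rest is the Verlinde formula
\cite{H1} in diagonal form.

\begin{theorem}\label{verlinde}
{\rm(1)} The functions $Z_X(v,\tau)$, $X\in\Irr(U)$, of $v\in U$ and $\tau$ are
linearly independent. For $A\in\Irr(U)$ there are constants $\tS_{A,X}$ with
\begin{equation}\label{SU}
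Z_A(v,-1/\tau)=\tau^{\wt[v]}\sum_{X\in\Irr(U)}\tS_{A,X}\,Z_X(v,\tau)
\qquad(v\in U).
\end{equation}
Define $\tS_{A,X}$ for all $U$-modules $A$ by additivity, so that \eqref{SU}
continues to hold.\\
{\rm(2)} The matrix $(\tS_{A,X})_{A,X\in\Irr(U)}$ is unitary. For
$A,B,X\in\Irr(U)$ we have $\tS_{U,X}\ne0$ and
\begin{equation}\label{diagonal}
\tS_{A\bt B,X}=\frac{\tS_{A,X}\,\tS_{B,X}}{\tS_{U,X}}.
\end{equation}
\end{theorem}

The theorem holds for every strongly rational vertex operator algebra, so we
also have $S_{V,W}\neq0$ for $W\in\M(1)$. Unitarity says that
$\dim\Hom_U(A,C)=\sum_X\tS_{A,X}\overline{\tS_{C,X}}$. This identity and
\eqref{diagonal} are additive in $A$, $B$ and $C$. Both therefore hold for
\emph{arbitrary} $U$-modules $A,B,C$, and together they give
\begin{equation}\label{additive}
\dim\Hom_U(A\bt B,C)=\sum_{X\in\Irr(U)}
\frac{\tS_{A,X}\,\tS_{B,X}\,\overline{\tS_{C,X}}}{\tS_{U,X}}.
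\end{equation}

\section{Twisted Verlinde formula for cyclic groups}

We can now state the formula in the form in which we prove it.

\begin{theorem}\label{main}
Let $V$ be a strongly rational vertex operator algebra and
$G=\langle\sigma\rangle$ a finite cyclic subgroup of $\Aut(V)$. Suppose that
$\langle g_1,g_2\rangle=G$, and put $g_3=g_1g_2$. If $M^i\in\M(g_i)$ for
$i=1,2,3$, then
\[
N_{M^1,M^2}^{M^3}=\sum_{W\in\M(1,\sigma)}
\frac{S_{M^1,W}\,S_{M^2,W}\,\overline{S_{M^3,W}}}{S_{V,W}}.
\]
\end{theorem}

When $n=|G|$ is prime, the hypothesis means exactly that $g_1\ne1$ or
$g_2\neq1$, and the statement is \cite[Theorem 5.1]{DLin}. We shall evaluate
both sides of \eqref{additive} at $(A,B,C)=(M^1,M^2,M^3)$. The next three
subsections prepare this, and the last one carries it out.

\subsection{Restriction of twisted modules to $V^G$}
The statements in this subsection are known in substance; compare \cite{DY,MT}
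and, for the categorical setting, \cite{Ki,Mc}. We prove them by carrying
Dade's argument \cite{Da} over to $\mathcal C_U$.

\begin{lemma}\label{galois}
For every $M\in\Rep(V)$ we have $\F(M)\cong\bigoplus_{h\in G}M\circ h$ in
$\Rep(V)$.
\end{lemma}

\begin{proof}
Let $\Phi\colon V\bt M\to\bigoplus_hM\circ h$ have as its $h$-component the
action $\mu_M(h\bt\id_M)$ of $M\circ h$. By \eqref{axioms} for $M\circ h$, it
is a morphism in $\Rep(V)$. Let $\mu_\chi\colon V_\chi\bt M\to M$ be the
restriction of $\mu_M$. Then $\Phi$ has the matrix
$(\chi(h)\mu_\chi)_{h,\chi}$. The character table of $G$ is invertible, so it
suffices to invert each $\mu_\chi$.

By Theorem \ref{fixed}(1), the characters $\chi$ with $V_\chi\ne0$ form a
subgroup of $\widehat G$, and this subgroup is $\widehat G$ because $G$ acts
faithfully. Let $m\colon V_\chi\bt V_{\bar\chi}\to U$ and
$m'\colon V_{\bar\chi}\bt V_\chi\to U$ be the restrictions of $\mu$. By Theorem
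\ref{fixed}(1) again, $m\ne0$. Since $U$ is simple and $\mathcal C_U$ is
semisimple, there is $s\colon U\to V_\chi\bt V_{\bar\chi}$ with $ms=\id_U$. Put
\[
\nu=(\id\bt\mu_{\bar\chi})(s\bt\id_M)\colon M\to V_\chi\bt M.
\]
The associativity and unit axioms for $M$ and for $V$ give
\[
\mu_\chi(\id\bt\mu_{\bar\chi})=m\bt\id_M,\quad
\mu_{\bar\chi}(\id\bt\mu_\chi)=m'\bt\id_M,\quad
\id_{V_\chi}\bt m'=m\bt\id_{V_\chi}.
\]
The first identity yields $\mu_\chi\nu=(ms)\bt\id_M=\id_M$. The other two yield
\[
\nu\mu_\chi=(\id_{V_\chi}\bt m'\bt\id_M)(s\bt\id_{V_\chi}\bt\id_M)
=(ms)\bt\id_{V_\chi}\bt\id_M=\id_{V_\chi\bt M}.\qedhere
\]
\end{proof}

\begin{corollary}\label{hom}
{\rm(1)} $\Hom_U(M,N)=\bigoplus_{h\in G}\Hom_V(M\circ h,N)$ for
$M,N\in\Rep(V)$.\\
{\rm(2)} The $U$-modules $W_\chi$, for $W\in\M(1,\sigma)$ and
$\chi\in\widehat G$, are irreducible and pairwise inequivalent. The only member
of $\M(1)$ in which $W_\chi$ occurs is $W$.
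\end{corollary}

\begin{proof}
Every component of $\Phi(\iota\bt\id_M)$ is $\id_M$, so (1) is Theorem
\ref{rep}(3) with $A=M$. Let $W\in\M(1,\sigma)$. By (1), $W$ shares no
irreducible $U$-summand with another member of $\M(1)$, and the operators
$\phi_W(h)$ form a basis of $\End_U(W)$. Thus
$\End_U(W)\cong\C[G]\cong\C^n$, and its primitive idempotents are the
projections onto the $W_\chi$. Since $\mathcal C_U$ is semisimple, (2) follows.
\end{proof}

\subsection{Comparison of $S$-matrices}
Here we compute the terms on the right side of \eqref{additive}. The method,
comparing coefficients of trace functions, is that of \cite{DRX1,DRX2}. For a
whole twisted module it requires only the defining equation \eqref{SV}.

\begin{proposition}\label{rows}
Let $g\in G$, $M\in\M(g)$ and $X\in\Irr(U)$.\\
{\rm(1)} If $\tS_{M,X}\ne0$, then $X$ occurs in some member of $\M(1,g)$.\\
{\rm(2)} For $W\in\M(1,\sigma)$ and $\chi\in\widehat G$,
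\[
\tS_{M,W_\chi}=\overline{\chi(g)}\,S_{M,W},\qquad
\tS_{U,W_\chi}=\frac1nS_{V,W}.
\]
\end{proposition}

\begin{proof}
Write each $W\in\M(1,g)$ as $\bigoplus_X\Hom_U(X,W)\otimes X$. The operator
$\phi_W(g^{-1})$ commutes with $U$, so it acts on the first factors. Hence, for
$v\in U$,
\[
Z_W(v,(1,g^{-1}),\tau)=\sum_{X\in\Irr(U)}
\bigl(\tr_{\Hom_U(X,W)}\phi_W(g^{-1})\bigr)Z_X(v,\tau).
\]
Insert this in \eqref{SV} and compare with \eqref{SU} for $A=M$. As $U$ and $V$
have the same conformal vector and the $Z_X$ are linearly independent, we get
\[
\tS_{M,X}=\sum_{W\in\M(1,g)}S_{M,W}\,\tr_{\Hom_U(X,W)}\phi_W(g^{-1}).
\]
This gives (1) and, by Corollary \ref{hom}(2), the first formula in (2). In
particular, $\tS_{V,W_\chi}=S_{V,W}\ne0$. By Lemma \ref{galois},
$V\bt V\cong V^{\oplus n}$ as $U$-modules. So \eqref{diagonal} with $A=B=V$
reads $nS_{V,W}=S_{V,W}^2/\tS_{U,W_\chi}$, which is the second formula.
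\end{proof}

\subsection{Comparison of fusion rules}
The left side of \eqref{additive} is given by one formula, whatever the
stabilizers of the three modules may be.

\begin{proposition}\label{count}
Under the hypotheses of Theorem \ref{main},
\[
\dim\Hom_U(M^1\bt M^2,M^3)=n^2N_{M^1,M^2}^{M^3}.
\]
\end{proposition}

\begin{proof}
By Theorem \ref{rep} and Lemma \ref{galois}, the left side equals
\[
\dim\Hom_V\bigl(\F(M^1)\bt_V\F(M^2),M^3\bigr)
=\sum_{(a,b)\in G\times G}N_{M^1\circ a,\,M^2\circ b}^{M^3}.
\]
By \eqref{stable} and \eqref{equivariant}, the summand is unchanged when
$(a,b)$ is multiplied by any of
\[
(g_1,1),\qquad(1,g_2),\qquad(g_3,g_3).
\]
These three elements generate $G\times G$. Indeed, if $n$ is prime, they lie on
three distinct lines of the plane $G\times G\cong\mathbb F_n^2$, and at most
one of them is trivial. For general $n$, this shows that their images generate
$G/G^p\times G/G^p$ for each prime $p\mid n$, where $G^p$ is the group of
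$p$-th powers, so no subgroup of prime index contains all three. Hence all
$n^2$ summands equal $N_{M^1,M^2}^{M^3}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{count} and \eqref{additive},
\[
n^2N_{M^1,M^2}^{M^3}=\sum_{X\in\Irr(U)}
\frac{\tS_{M^1,X}\,\tS_{M^2,X}\,\overline{\tS_{M^3,X}}}{\tS_{U,X}}.
\]
Suppose that $X$ contributes a nonzero term. By Proposition \ref{rows}(1), it
occurs in some $W^1\in\M(1,g_1)$ and in some $W^2\in\M(1,g_2)$. By Corollary
\ref{hom}(1), $W^1$ and $W^2$ lie in one orbit of the abelian group $G$, so
they have the same stabilizer. This stabilizer contains $g_1$ and $g_2$, and
therefore $W^1\in\M(1,\sigma)$. By Corollary \ref{hom}(2), the sum may thus be
taken over the modules $W_\chi$, each counted once. Proposition \ref{rows}(2)
now gives
\[
n^2N_{M^1,M^2}^{M^3}
=\sum_{W\in\M(1,\sigma)}\ \sum_{\chi\in\widehat G}
\overline{\chi(g_1)}\,\overline{\chi(g_2)}\,\chi(g_3)\,
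\frac{S_{M^1,W}\,S_{M^2,W}\,\overline{S_{M^3,W}}}{S_{V,W}/n}.
\]
Since $g_3=g_1g_2$, the character values cancel, and the inner sum consists of
$n$ equal terms. Dividing by $n^2$ proves the theorem. \qed

\begin{remark}
(1) Fusion rules are dimensions of spaces of twisted intertwining operators
\cite[Section 3]{DLXY}, so they do not depend on the ambient group. If
$g_1,g_2$ are arbitrary elements of a finite cyclic group, Theorem \ref{main}
for the subgroup $\langle g_1,g_2\rangle$ therefore gives \eqref{formula} with
$W$ running over $\M(1,g_1)\cap\M(1,g_2)$. This is the formula of \cite{JS1}.

(2) Cyclicity, as opposed to commutativity, was used twice: to make $\phi_W$ a
linear representation, and to generate $G\times G$ in Proposition \ref{count}.
The argument does not give the formulas for noncyclic groups in \cite{JS2,GJ}.
\end{remark}

\begin{thebibliography}{DLXY}

\bibitem[ADJR]{ADJR} C. Ai, C. Dong, X. Jiao and L. Ren, The irreducible
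modules and fusion rules for the parafermion vertex operator algebras,
\emph{Trans. Amer. Math. Soc.} \textbf{370} (2018), 5963--5981.

\bibitem[BFS]{BFS} L. Birke, J. Fuchs and C. Schweigert, Symmetry breaking
boundary conditions and WZW orbifolds, \emph{Adv. Theor. Math. Phys.}
\textbf{3} (1999), 671--726.

\bibitem[CM]{CM} S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex
operator subalgebras, arXiv:1603.05645.

\bibitem[CKM]{CKM} T. Creutzig, S. Kanade and R. McRae, Tensor categories for
vertex operator superalgebra extensions, \emph{Mem. Amer. Math. Soc.}
\textbf{295} (2024), no. 1472.

\bibitem[Da]{Da} E. C. Dade, Group-graded rings and modules, \emph{Math. Z.}
\textbf{174} (1980), 241--262.

\bibitem[DeM]{DeM} T. Deshpande and S. Mukhopadhyay, Crossed modular categories
and the Verlinde formula for twisted conformal blocks, arXiv:1909.10799.

\bibitem[DL]{DL} C. Dong and J. Lepowsky, \emph{Generalized Vertex Algebras and
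Relative Vertex Operators}, Progr. Math. \textbf{112}, Birkh\"auser, 1993.

\bibitem[DLM1]{DLM1} C. Dong, H. Li and G. Mason, Twisted representations of
vertex operator algebras, \emph{Math. Ann.} \textbf{310} (1998), 571--600.

\bibitem[DLM2]{DLM2} C. Dong, H. Li and G. Mason, Modular-invariance of trace
functions in orbifold theory and generalized moonshine, \emph{Comm. Math.
Phys.} \textbf{214} (2000), 1--56.

\bibitem[DLXY]{DLXY} C. Dong, H. Li, F. Xu and N. Yu, Fusion products of
twisted modules in permutation orbifolds, arXiv:1907.00094.

\bibitem[DLin]{DLin} C. Dong and X. Lin, Twisted Verlinde formula for vertex
operator algebras, arXiv:2310.15563.

\bibitem[DLN]{DLN} C. Dong, X. Lin and S.-H. Ng, Congruence property in
conformal field theory, \emph{Algebra Number Theory} \textbf{9} (2015),
2121--2166.

\bibitem[DRX1]{DRX1} C. Dong, L. Ren and F. Xu, On orbifold theory, \emph{Adv.
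Math.} \textbf{321} (2017), 1--30.

\bibitem[DRX2]{DRX2} C. Dong, L. Ren and F. Xu, $S$-matrix in orbifold theory,
\emph{J. Algebra} \textbf{568} (2021), 139--159.

\bibitem[DY]{DY} C. Dong and G. Yamskulna, Vertex operator algebras,
generalized doubles and dual pairs, \emph{Math. Z.} \textbf{241} (2002),
397--423.

\bibitem[GJ]{GJ} Y. Gu and W. Jiang, Fusion traces, twisted Verlinde formula
and holomorphic extensions for vertex operator algebras, arXiv:2612.36349.

\bibitem[H1]{H1} Y.-Z. Huang, Vertex operator algebras and the Verlinde
conjecture, \emph{Commun. Contemp. Math.} \textbf{10} (2008), 103--154.

\bibitem[H2]{H2} Y.-Z. Huang, Rigidity and modularity of vertex tensor
categories, \emph{Commun. Contemp. Math.} \textbf{10} (2008), 871--911.

\bibitem[HKL]{HKL} Y.-Z. Huang, A. Kirillov, Jr. and J. Lepowsky, Braided
tensor categories and extensions of vertex operator algebras, \emph{Comm. Math.
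Phys.} \textbf{337} (2015), 1143--1159.

\bibitem[JS1]{JS1} W. Jiang and J. Sun, Twisted Verlinde formula for finite
cyclic orbifolds of vertex operator algebras, arXiv:2611.09016.

\bibitem[JS2]{JS2} W. Jiang and J. Sun, Twisted Verlinde formulae for
$C_p\times C_p$ orbifolds of vertex operator algebras, arXiv:2612.25915.

\bibitem[Ki]{Ki} A. Kirillov, Jr., Modular categories and orbifold models,
\emph{Comm. Math. Phys.} \textbf{229} (2002), 309--335.

\bibitem[KO]{KO} A. Kirillov, Jr. and V. Ostrik, On a $q$-analogue of the McKay
correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$
conformal field theories, \emph{Adv. Math.} \textbf{171} (2002), 183--227.

\bibitem[Mc]{Mc} R. McRae, Twisted modules and $G$-equivariantization in
logarithmic conformal field theory, \emph{Comm. Math. Phys.} \textbf{383}
(2021), 1939--2019.

\bibitem[M]{M} M. Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models,
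\emph{Comm. Math. Phys.} \textbf{335} (2015), 1279--1286.

\bibitem[MT]{MT} M. Miyamoto and K. Tanabe, Uniform product of $A_{g,n}(V)$ for
an orbifold model $V$ and $G$-twisted Zhu algebra, \emph{J. Algebra}
\textbf{274} (2004), 80--96.

\bibitem[V]{V} E. Verlinde, Fusion rules and modular transformations in 2D
conformal field theory, \emph{Nuclear Phys. B} \textbf{300} (1988), 360--376.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator
algebras, \emph{J. Amer. Math. Soc.} \textbf{9} (1996), 237--302.

\bibitem[Zu]{Zu} A. Zuevsky, Twisted Verlinde formulas for cyclic orbifolds and
the order-two simple current of a vertex operator superalgebra,
arXiv:2611.26067.

\end{thebibliography}

\end{document}
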